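\documentclass[10pt,reqno]{article}
\usepackage[textwidth=140mm,textheight=230mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\gm}{\Gamma}
\newcommand{\gmt}{\widetilde{\Gamma}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\bul}{_{\scriptscriptstyle\bullet}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{\textsc{Comparing Equivariant Dixmier-Douady Classes\\ by a Change of Connection}}
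\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sti\'enon showed that an explicit isomorphism between the Cartan and simplicial models in degree 3 identifies Meinrenken's class of an equivariant bundle gerbe with its Behrend-Xu class.
We give a short proof, which includes the bijectivity of the map: once the action is made free, the two classes come from two invariant connections on the same circle bundle.
\end{abstract}

\tableofcontents

\section{Introduction}

Murray's bundle gerbes \cite{Murray} have a real characteristic class of degree 3, represented by their 3-curvature. When a compact Lie group $G$ acts on a bundle gerbe over $M$, there are two ways to refine this class. Meinrenken \cite{Mein} extends the 3-curvature to a cocycle in the Cartan model. Behrend-Xu \cite{BX} attach a simplicial de~Rham cocycle to any central $S^1$-extension of Lie groupoids, and in particular to the extension presenting the induced gerbe over $[M/G]$.

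Sti\'enon \cite[Theorem~4.6]{St} proved that a map written down by Bursztyn-Crainic-Weinstein-Zhu (BCWZ) \cite{BCWZ} induces an isomorphism taking the first class to the second. He splits the connection data into components and matches these through four identities between differential forms \cite[Lemmas~4.3, 4.4, 4.9, 4.10]{St}. That the map is defined and bijective in cohomology rests in addition on \cite[Proposition~6.10]{BCWZ}, on two vanishing theorems for proper groupoids, and on the Morita invariance of de~Rham cohomology. Later, Park-Redden \cite{PR} related the equivariant curvature to the integral class within differential equivariant cohomology, using sheaves of $\infty$-groupoids.

The aim of this note is to prove Sti\'enon's theorem without any of these ingredients. We multiply the gerbe by the pair groupoid $G\times G\toto G$. The product maps both to Meinrenken's extension and to that of Behrend-Xu, so it inherits two connections. Their difference, added to the curving, is a primitive for the difference of the two cocycles. The curving is never decomposed, and no exterior derivative has to be evaluated. The only result we quote in the proof is the elementary lemma on double complexes with exact rows, which is needed for bijectivity alone. The group need not be connected.

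The tools have well-known sources. The nerve of the pair groupoid is Segal's model of $EG$ \cite{Segal}. It is used to pass from the Cartan or Weil model to the simplicial one in \cite{Mein2}, \cite[Section~6.3]{LTX} and \cite[Appendix~B]{CFRZ}; see also \cite{Behrend}. Lemma~\ref{descent} is a low-degree piece of Cartan's theorem on free actions \cite{Cartan}, and the 1-form in its proof also occurs in \cite[Lemma~4.3]{St}. Subtracting two connections is the usual argument of Chern-Weil theory. The construction closest to ours is due to Tu-Xu \cite[Section~2.3]{TX}. They produce equivariant bundle gerbes by pulling extensions back along essentially our morphism $q$, and then invoke Sti\'enon's theorem to identify the class. Our observation is that such a pullback proves the theorem itself.

Sections~\ref{sec:2} and~\ref{sec:3} define the two classes, with the conventions of \cite{St}. Section~\ref{sec:4} contains two lemmas, the main theorem and its proof.

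\paragraph{Preliminaries}

Throughout, $G$ is a compact Lie group with Lie algebra $\mfg$, acting on the right. We write $xg=R_g(x)$ for the action on a $G$-manifold $N$, and likewise for tangent vectors. Set $\widehat\xi_x=\frac{d}{dt}\big|_0\,xe^{t\xi}$, and let $\iota_\xi$ be contraction with $\widehat\xi$. Tangent vectors to $G$ are identified with elements of $\mfg$ by left translation. Since $(ge^{t\xi})^{-1}=e^{-t\xi}g^{-1}$, the differential of $(x,g)\mapsto xg^{-1}$ is
\begin{equation}\label{diff}
(u,\xi)\longmapsto(u-\widehat\xi_x)g^{-1}.
\end{equation}

The Cartan complex $\Omega_G(N)$ consists of the polynomial maps $\kappa:\mfg\to\Omega(N)$ with $R_g^*\kappa(\xi)=\kappa(\Ad_g\xi)$. The variable $\xi$ has degree 2, the differential is $d_G=d-\iota_\xi$, and the cohomology is $H_G(N)$.

A Lie groupoid $K\toto K_0$ is denoted by the same letter as its manifold of arrows. The product $x\cdot y$ is defined when $t(x)=s(y)$, and $K_n$ is the manifold of composable $n$-tuples. Let $\partial$ be the alternating sum of the pullbacks along the face maps. Thus $\partial=t^*-s^*$ on $\Omega(K_0)$ and $\partial=\pr_2^*-\mathrm{mult}^*+\pr_1^*$ on $\Omega(K_1)$. The de~Rham cohomology $H_{\DR}(K\bul)$ is that of the complex
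\[ \Omega^k(K\bul)=\bigoplus_n\Omega^{k-n}(K_n),\qquad D=\partial+(-1)^nd. \]
If $G$ acts on $K$ by automorphisms, we call $K$ a $G$-groupoid and also form the complex
\[ \Omega_G^k(K\bul)=\bigoplus_n\Omega_G^{k-n}(K_n),\qquad D_G=\partial+(-1)^nd_G. \]
The transformation groupoid $K\rtimes G\toto K_0$ then has arrows $K\times G$ and structure maps
\[ s(x,g)=s(x),\qquad t(x,g)=t(x)g,\qquad (x,g)\cdot(y,h)=\big(x\cdot(yg^{-1}),gh\big). \]
A $G$-manifold $M$ is regarded as the $G$-groupoid $M\toto M$. The summands with $n=0$ form the subcomplex $\Omega_G(M)$ of $\Omega_G(M\bul)$.

\section{Meinrenken's class}\label{sec:2}

Let $\pi:X\to M$ be an equivariant surjective submersion of $G$-manifolds. Then $\gm=X\times_MX\toto X$ is a $G$-groupoid, with $s(x,y)=x$ and $t(x,y)=y$. We also write $\pi$ for the groupoid morphism $\gm\to M$.

A \textbf{central $S^1$-extension} of a Lie groupoid $K$ is a morphism of Lie groupoids $p:\widetilde K\to K$ which is the identity on objects and a principal $S^1$-bundle on arrows, such that $(z_1x)\cdot(z_2y)=z_1z_2(x\cdot y)$ for $z_1,z_2\in S^1$. A \textbf{$G$-equivariant bundle gerbe} over $M$ is a central $S^1$-extension $\gmt\xto{p}\gm\toto X$ in which $\gmt$ is a $G$-groupoid, $p$ is equivariant, and the actions of $G$ and $S^1$ commute.

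\begin{defn}[\cite{Mein,St}]
An \textbf{equivariant connection} is a $G$-invariant connection form $\theta\in\Omega^1(\gmt)$ with $\partial\theta=0$. An \textbf{equivariant curving} for $\theta$ is an element $B_G\in\Omega^2_G(X)$ with $d_G\theta=p^*\partial B_G$. Their \textbf{equivariant 3-curvature} is the element $\eta_G\in\Omega^3_G(M)$ with $\pi^*\eta_G=d_GB_G$.
\end{defn}

As $\pi^*$ is injective, $\eta_G$ is closed. Meinrenken's \textbf{equivariant Dixmier-Douady class} is $[\eta_G]\in H^3_G(M)$. The three equations in the definition are the components of a single equation in $\Omega_G(\gmt\bul)$:
\begin{equation}\label{M}
D_G(\theta+B_G)=p^*\pi^*\eta_G .
\end{equation}

\section{The Behrend-Xu class}\label{sec:3}

Let $p:\widetilde K\to K$ be a central $S^1$-extension, and let $\Theta$ be any connection form on the circle bundle of arrows. The \textbf{pseudo-curvature} of $\Theta$ is the cocycle in $\Omega^3(K\bul)$ whose pullback by $p$ is $D\Theta$. Its class is the \textbf{Behrend-Xu-Dixmier-Douady class}. (By \cite{BX}, this is the real image of the integral Dixmier-Douady class. We shall not use that fact.)

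The gerbe over $[M/G]$ defined by an equivariant bundle gerbe is presented by the extension
\[ p_G=p\times\id:\gmt\rtimes G\longrightarrow\gm\rtimes G . \]
Write $\pr$ for the projections forgetting the factor $G$. An equivariant connection $\theta$ gives the connection form $\Theta=\pr^*\theta$ on this extension. We recall its pseudo-curvature, found in \cite[Section~3.2]{St}.

Let $\big((v,\xi),(w,\xi')\big)$ be tangent to $(\gmt\rtimes G)_2$ at $\big((x,g),(y,h)\big)$. By \eqref{diff}, the equation $\partial\theta=0$ and the invariance of $\theta$, the value of $\partial\Theta$ on this vector is
\[ \theta(w)-\Big(\theta(v)+\theta\big((w-\widehat\xi_y)g^{-1}\big)\Big)+\theta(v)=\theta(\widehat\xi_y). \]
The function $\theta(\widehat\xi)$ is $S^1$-invariant, so the formula $(p_G^*\zeta)\big((v,\xi),(w,\xi')\big)=\theta(\widehat\xi_y)$ defines a 1-form $\zeta$ on $(\gm\rtimes G)_2$. If $\omega\in\Omega^2(\gm)$ is the curvature, $d\theta=p^*\omega$, we obtain
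\begin{equation}\label{BX}
D\Theta=p_G^*(\zeta-\pr^*\omega).
\end{equation}
The Behrend-Xu-Dixmier-Douady class is therefore $[\zeta-\pr^*\omega]\in H^3_{\DR}\big((\gm\rtimes G)\bul\big)$.

\section{Comparing the two classes}\label{sec:4}

\subsection{Making the action free}

For a $G$-groupoid $K$, let $EK$ be the product of $K$ with the pair groupoid $G\times G\toto G$. Thus $(EK)_n=K_n\times G^{n+1}$, and $G$ acts diagonally, by right translation on each factor $G$. There are two groupoid morphisms, both natural in $K$:
\[ K\xleftarrow{\ r\ }EK\xto{\ q\ }K\rtimes G . \]
Here $r$ is the projection, which is equivariant, and
\[ q(x,g_0)=xg_0^{-1}\quad\text{on objects},\qquad q(x,g_0,g_1)=(xg_0^{-1},g_0g_1^{-1})\quad\text{on arrows}. \]

The map $q$ is $G$-invariant. A point $(x_1,\dots,x_n;g_0,\dots,g_n)$ of $(EK)_n$ is recovered from $g_n$ and from its image $(y_i,h_i)_{1\le i\le n}$ under $q$ by the formulas $g_{i-1}=h_ig_i$ and $x_i=y_ig_{i-1}$. So $q:(EK)_n\to(K\rtimes G)_n$ is a principal $G$-bundle, trivialized by $g_n$. Consequently
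\[ q^*:\Omega\big((K\rtimes G)\bul\big)\longrightarrow\Omega_G(EK\bul) \]
is an injective chain map. Its image consists of the cochains whose components are basic forms, that is, invariant forms annihilated by every $\iota_\xi$.

\begin{lem}\label{descent}
Let $K$ be a $G$-groupoid.
\begin{enumerate}
\item If $c\in\Omega_G(EK\bul)$ and $D_Gc$ are both independent of $\xi$, then $c$ lies in the image of $q^*$.
\item The map $q^*$ is injective on cohomology in degree $3$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The components $c_n$ of $c$ are invariant forms. The part of $D_Gc$ on $(EK)_n$ which is linear in $\xi$ is $\pm\iota_\xi c_n$. It vanishes, so $c_n$ is basic.

(b) Suppose that $q^*z=D_Gc$ with $c$ of degree 2. The only term of $c$ which can depend on $\xi$ is an equivariant function $f:K_0\times G\to\mfg^*$. The 1-form $\lambda=\langle f,g^{-1}dg\rangle$ on $K_0\times G$ is invariant and satisfies $\iota_\xi\lambda=f(\xi)$. Hence $c+D_G\lambda$ is independent of $\xi$, as is its differential $q^*z$. By (a), $c+D_G\lambda=q^*c'$ for some $c'$, and then $z=Dc'$.
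\end{proof}

\subsection{The BCWZ map}

Let $\kappa=\alpha+\eta$ be a closed element of $\Omega_G^3(M)$, with $\alpha\in\Omega^3(M)^G$ and $\eta\in\big(\mfg^*\otimes\Omega^1(M)\big)^G$. The BCWZ map \cite{BCWZ}, in the form used in \cite{St}, sends $\kappa$ to
\[ \psi(\kappa)=\alpha+\psi(\eta)\in\Omega^3(M)\oplus\Omega^2(M\times G)\subset\Omega^3\big((M\rtimes G)\bul\big), \]
where, at the point $(m,g)$,
\begin{equation}\label{psi}
\psi(\eta)\big((v_1,\xi_1),(v_2,\xi_2)\big)=\eta(\xi_2)(v_1g)-\eta(\xi_1)(v_2g)+\eta(\xi_2)\big(\widehat{\xi_1}|_{mg}\big).
\end{equation}
This is skew-symmetric because the quadratic part of $d_G\kappa=0$ reads $\eta(\xi)(\widehat\xi)=0$.

\begin{lem}\label{bcwz}
The cochain $r^*\kappa-q^*\psi(\kappa)$ is exact in $\Omega_G(EM\bul)$.
\end{lem}

\begin{proof}
Put $\phi(m,g)=(mg^{-1},g)$, and consider the 2-form $b=\phi^*\psi(\eta)$ on $(EM)_0=M\times G$. By \eqref{diff} and \eqref{psi},
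\[ b\big((u_1,\xi_1),(u_2,\xi_2)\big)=\eta(\xi_2)(u_1)-\eta(\xi_1)\big(u_2-\widehat{\xi_2}\big). \]
An element $k\in G$ sends $(u,\xi)$ to $(uk,\Ad_{k^{-1}}\xi)$, so the equivariance of $\eta$ and of $\xi\mapsto\widehat\xi$ makes $b$ invariant. Taking $(u_2,\xi_2)=(\widehat\xi,\xi)$ gives $\iota_\xi b=-r^*\eta(\xi)$. Hence the cocycle
\[ r^*\kappa-D_Gb=(r^*\alpha-db)+(s^*b-t^*b) \]
is independent of $\xi$. By Lemma~\ref{descent}(a), it equals $q^*z$ for some $z$.

To find $z$, pull back along the sections $\sigma_0(m)=(m,e)$ and $\sigma_1(m,g)=(mg,g,e)$ of $q$. We have $\sigma_0^*b=0$, the map $t\circ\sigma_1$ factors through $\sigma_0$, and $s\circ\sigma_1=\phi^{-1}$. Therefore $z=\alpha+\psi(\eta)=\psi(\kappa)$.
\end{proof}

\begin{cor}\label{defined}
The map $\psi$ induces a linear map $H^3_G(M)\to H^3_{\DR}\big((M\rtimes G)\bul\big)$.
\end{cor}

\begin{proof}
By Lemma~\ref{bcwz}, $q^*\psi(\kappa)$ is closed, hence so is $\psi(\kappa)$. If $\kappa$ is exact, then $q^*\psi(\kappa)$ is exact, hence so is $\psi(\kappa)$ by Lemma~\ref{descent}(b).
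\end{proof}

\subsection{Main theorem}

Let $\widehat\pi=\pi\times\id:\gm\rtimes G\to M\rtimes G$, and set
\[ \mu=\widehat\pi^*\circ\psi:H^3_G(M)\longrightarrow H^3_{\DR}\big((\gm\rtimes G)\bul\big). \]

\begin{thm}[Sti\'enon]\label{main}
Consider a $G$-equivariant bundle gerbe $\gmt\xto{p}\gm\toto X$ over $M$. Let $\theta$ be an equivariant connection, $B_G$ an equivariant curving for $\theta$, and $\eta_G$ their equivariant 3-curvature. Then
\begin{enumerate}
\item $\mu[\eta_G]=[\zeta-\pr^*\omega]$;
\item $\mu$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{rmk}
Applied to the trivial gerbe with $X=M$, part (b) says that $\psi$ itself is an isomorphism in cohomology. Compactness is used only for one average, in the proof of (b). Thus Corollary~\ref{defined} and part (a) hold for every Lie group $G$, provided that $\theta$ and $B_G$ are given and that $H_G$ denotes the cohomology of the Cartan complex.
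\end{rmk}

\subsection{Proof of the main theorem}

Pull Lemma~\ref{bcwz} back along $E\pi:E\gm\to EM$. Since $r$ and $q$ are natural, we get
\begin{equation}\label{triangle}
q^*\circ\mu=r^*\circ\pi^*:H^3_G(M)\longrightarrow H^3\big(\Omega_G(E\gm\bul)\big).
\end{equation}

\begin{proof}[Proof of (a)]
The maps $r$ and $q$ on $E\gmt$ commute with the action of $S^1$. So $r^*\theta$ and $q^*\Theta$ are two $G$-invariant connection forms on the same circle bundle
\[ Ep:\gmt\times G\times G\longrightarrow\gm\times G\times G , \]
and $r^*\theta-q^*\Theta=(Ep)^*a$ for an invariant 1-form $a$ on the base. By \eqref{M} and \eqref{BX},
\[ (Ep)^*D_G(a+r^*B_G)=r^*D_G(\theta+B_G)-q^*D\Theta=(Ep)^*\big(r^*\pi^*\eta_G-q^*(\zeta-\pr^*\omega)\big). \]
We may cancel $(Ep)^*$, since $Ep$ is a surjective submersion in each simplicial degree. With \eqref{triangle}, this gives
\[ q^*[\zeta-\pr^*\omega]=r^*\pi^*[\eta_G]=q^*\mu[\eta_G], \]
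and Lemma~\ref{descent}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
In \eqref{triangle}, $q^*$ is injective. It therefore suffices to show that $r^*\pi^*$ is bijective.

The manifold $(E\gm)_n$ is the $(n+1)$-fold fibre power $Y^{[n+1]}$ of the surjective submersion $\pi\circ r:Y=X\times G\to M$. We claim that, for each $k$, the sequence
\begin{equation}\label{rows}
0\to\Omega^k_G(M)\xto{r^*\pi^*}\Omega^k_G(Y)\xto{\partial}\Omega^k_G(Y^{[2]})\xto{\partial}\cdots
\end{equation}
is exact. This is the equivariant form \cite[Lemma~2.3]{St} of a lemma of Murray \cite{Murray}, and we include the argument. Choose local sections $\tau_i:U_i\to Y$ over a locally finite open cover of $M$, and a subordinate partition of unity $(\rho_i)$. Put $Y^{[0]}=M$. Over $m\in U_i$, define $T_i:Y^{[n]}\to Y^{[n+1]}$ by inserting $\tau_i(m)$ as first coordinate. Then $h=\sum_i\rho_iT_i^*$ satisfies $h\partial+\partial h=\id$ on ordinary forms, the map $r^*\pi^*$ being counted as the first $\partial$. So a $\partial$-closed equivariant form $\nu$ equals $\partial(h\nu)$, where $h$ is applied to the coefficients of the polynomial $\nu$. Since $\partial$ commutes with $G$, the average of $h\nu$ over $G$ is an equivariant primitive of $\nu$. This proves the claim.

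If all rows of an augmented first-quadrant double complex are exact, the augmentation induces an isomorphism onto the cohomology of the total complex \cite[\S8, proof of Proposition~8.8]{BT}. Applied to \eqref{rows}, this shows that $r^*\pi^*$ is bijective in cohomology.
\end{proof}

\end{document}
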